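\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\h}{h}
\let\b\relax
\DeclareMathOperator{\b}{b}
\numberwithin{equation}{section}

\title[Hardy and Bergman numbers: short proofs]{Short proofs of three theorems on the Hardy number and the Bergman number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy number, Bergman number, Green function, Jensen's formula, Bloch domain.}
\subjclass[2020]{Primary: 30H10, 30H20; Secondary: 31A15.}

\begin{document}

\begin{abstract}
Betsakos and Cruz-Zamorano expressed the Hardy number of a planar domain through its Green function, showed that it can be smaller than the Bergman number even for regular domains, and proved that the two numbers agree on a class of multiply connected domains. We give short proofs of all three results. The first follows from Jensen's formula. For the second, one explicit series defines a regular domain with any prescribed finite Hardy number and with infinite Bergman number. The third reduces to a length--area estimate and the Schwarz--Pick lemma.
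\end{abstract}

\maketitle

\section{Introduction}
The range of a holomorphic function on the unit disk $\D$ restricts its growth, and the Hardy and Bergman numbers of a domain measure this restriction. For $0<p<+\infty$ and $\alpha>-1$, a holomorphic function $f$ on $\D$ lies in the Hardy space $H^p$ or in the weighted Bergman space $A^p_\alpha$ when, respectively,
$$\sup_{0<t<1}\int_0^{2\pi}|f(te^{i\theta})|^p\,d\theta<+\infty
\quad\text{or}\quad
\int_\D\abs{f(z)}^p(1-\abs z)^\alpha\,dA(z)<+\infty.$$
With the convention $\sup\varnothing=0$, put
$$\h(f)=\sup\{p:f\in H^p\},\qquad \b_\alpha(f)=\sup\{p:f\in A^p_\alpha\},\qquad \b(f)=\sup_{\alpha>-1}\frac{\b_\alpha(f)}{\alpha+2}.$$
For a domain $D\subset\C$, the numbers $\h(D)$, $\b_\alpha(D)$, $\b(D)$ are the infima of these quantities over the set $\Hol(\D,D)$ of holomorphic maps from $\D$ into $D$.

The Hardy number $\h(D)$ goes back to Hansen \cite{Hansen}. Its description by harmonic measure is due to Ess\'en \cite{Essen} and to Kim and Sugawa \cite{KimSugawa}. The Bergman number $\b(D)$ was defined by Karafyllia \cite{K}, after Karafyllia and Karamanlis \cite{KK} had shown that $\h(f)=\b(f)$ for conformal maps. Betsakos and Cruz-Zamorano \cite{BCZ} then proved three theorems on multiply connected domains. Later, Contreras, Cruz-Zamorano, and Rodr\'iguez-Piazza \cite{CCZRP} described $\b(D)$ by the hyperbolic metric, and domains with $\h(D)<\b(D)<+\infty$ were found in \cite{CCZRP} and by Betsakos and Karamanlis \cite{BK}. Our purpose is to give simpler proofs of the three theorems of \cite{BCZ}, using only classical facts.

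The first theorem is a formula for the Hardy number. Let $D$ be Greenian (that is, $\C\setminus D$ is not polar) with $0\in D$. Extend the Green function $g_D(\cdot,0)$ by zero outside $D$, and set
$$\psi_D(r)=\int_0^{2\pi}g_D(re^{i\theta},0)\,d\theta,\qquad r>0.$$

\begin{theorem}[{\cite[Theorem 1.1]{BCZ}}]
\label{thm:formula}
If $D$ is a Greenian domain containing $0$, and $f_D\colon\D\to D$ is a universal covering map with $f_D(0)=0$, then
$$\h(D)=\h(f_D)=\liminf_{r\to+\infty}\left(-\frac{\log\psi_D(r)}{\log r}\right).$$
\end{theorem}

Here $-\log0=+\infty$. The proof in \cite{BCZ} first shows that $\psi_D$ is monotone, by convexity and exhaustion. It then combines Yamashita's area criterion for $H^p$ with a non-univalent change of variables (compare \cite{K}). We replace these steps by the observation that $\psi_D(r)/2\pi$ is the Nevanlinna characteristic of $f_D/r$. This is an instance of Cartan's identity \cite[Chapter 1]{Hayman}. The use of counting functions to compute integral means is also classical; see Ess\'en, Shea, and Stanton \cite{ESS}.

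The second theorem separates the two numbers. We prove it in a stronger form.

\begin{theorem}
\label{thm:examples}
For each $p\in[0,+\infty)$ there is a domain $D\subset\C$, regular for the Dirichlet problem, with $\h(D)=p$ and $\b(D)=\b_\alpha(D)=+\infty$ for all $\alpha>-1$.
\end{theorem}

Part (a) of \cite[Theorem 1.2]{BCZ} is this statement without regularity. It rests on the inductive construction in \cite[Theorem 5.2]{CCZKRP} of a domain with given Hardy number. Part (b) is the case $p=1/2$. It is obtained by a second induction, with polarization and four lemmas on harmonic measure; an extension to $p\geq1/2$ is suggested there in a remark. We keep from \cite{BCZ} the idea of excluding large disks by placing holes at equally spaced points of the circles $\abs w=k$. But we write down the Green function first, and let it define the domain. For suitable $N$, our example is the set where
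$$\sum_{k\geq N}\frac{\log\abs{1-(k/w)^k}}{k^{p+2}(\log k)^3}>0,$$
together with the origin. Spreading a radial mass over equally spaced points in this way is a familiar device in the theory of entire functions.

The third theorem gives a class on which the two numbers agree.

\begin{definition}[{\cite{BCZ}}]
\label{def:class}
Given a domain $D\subset\C$, write $F$ for the union of the bounded components of $\C_\infty\setminus D$, and $\Omega$ for the simply connected domain $D\cup F$. We write $D\in\mathcal D$ if $D$ is unbounded, $F$ is bounded, and $\Omega\cap\{\abs w=r\}$ is non-empty and connected for all large $r$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{BCZ}}]
\label{thm:class}
For $D\in\mathcal D$ and $\alpha>-1$,
$$\h(D)=\b(D)=\h(\Omega)=\b(\Omega)=\frac{\b_\alpha(D)}{\alpha+2}=\frac{\b_\alpha(\Omega)}{\alpha+2}.$$
If $D$ has a universal covering map $f_D\colon\D\to D$, then $\h(f_D)$, $\b(f_D)$, and $\b_\alpha(f_D)/(\alpha+2)$ are also equal to this common value.
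\end{theorem}

The original proof compares several Green functions. It uses the symmetrization theorems of Baernstein and Weitsman, the strong Markov property, a study of hyperbolic geodesics, an area criterion for $A^p_\alpha$, and the main equality of \cite{KK}. We need none of these. Instead we pass a pointwise growth bound from $f_D$ to the Riemann map of $\Omega$, by restricting the latter to small disks tangent to $\partial\D$. That Bergman numbers are governed by pointwise growth is the theme of \cite{CCZRP}; only the elementary direction is needed here.

Section \ref{sec:prelim} collects the classical facts that we use. Theorems \ref{thm:formula} and \ref{thm:examples} are proved in Sections \ref{sec:formula} and \ref{sec:examples}. Section \ref{sec:class} establishes two properties of the class $\mathcal D$, from which Theorem \ref{thm:class} is deduced in Section \ref{sec:proof-class}.

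\section{Preliminaries}
\label{sec:prelim}
The letters $C$ and $c$ denote positive constants that may change from one occurrence to the next.

\subsection{Covering maps}
\label{subsec:cover}
A domain $D$ that omits at least two points is called hyperbolic, and it has a universal covering map $f_D\colon\D\to D$. If $f\in\Hol(\D,D)$ and $f_D(a)=f(0)$, then $f=f_D\circ\omega$ for some $\omega\in\Hol(\D,\D)$ with $\omega(0)=a$. By Littlewood's subordination theorem, composition with $\omega$ preserves $H^p$. Hence $\h(D)=\h(f_D)$; see \cite[Lemma 2.1]{KimSugawa}.

\subsection{Green function}
\label{subsec:green}
Let $D$ be Greenian with $0\in D$. Then $g_D(\cdot,0)$ is the only function that is harmonic in $D\setminus\{0\}$, is bounded outside each neighbourhood of $0$, equals $-\log\abs w+O(1)$ near $0$, and tends to $0$ at all boundary points outside a polar set. A boundary point is regular exactly when $g_D(\cdot,0)$ tends to $0$ there. See \cite[Section 4.4]{Ransford}. If $f_D(0)=0$, then Myrberg's formula \cite[Theorem 15.6]{Marshall} reads
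\begin{equation}
\label{eq:myrberg}
g_D(w,0)=\sum_{f_D(z)=w}\log\frac1{\abs z},\qquad w\neq0.
\end{equation}
Both sides vanish for $w\notin D$. We will also use the mean value
\begin{equation}
\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}\log|1-ae^{i\tau}|\,d\tau=\log^+\abs a,\qquad a\in\C.
\end{equation}

\subsection{Pointwise growth}
\label{subsec:growth}
For $\beta>0$, we say that $f$ has \emph{growth} $\beta$ if $\abs{f(z)}\leq C(1-\abs z)^{-\beta}$ on $\D$. Functions in $H^q$ have growth $1/q$ \cite[p.~36]{Duren}. Functions in $A^p_\alpha$ have growth $(\alpha+2)/p$, by the sub-mean value inequality for $\abs f^p$ on the disk of center $z$ and radius $(1-\abs z)/2$. The next two lemmas are standard.

\begin{lemma}
\label{lem:chain}
For every holomorphic $f$ on $\D$ and every $\alpha>-1$,
$$\h(f)\leq\frac{\b_\alpha(f)}{\alpha+2}\leq\b(f).$$
The same inequalities hold with a domain in place of $f$.
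\end{lemma}
\begin{proof}
Let $f\in H^q$ and $q<p<q(\alpha+2)$. Then $\abs{f(z)}^p\leq C(1-\abs z)^{1-p/q}\abs{f(z)}^q$. So the integral defining $A^p_\alpha$ is at most $C\int_0^1(1-t)^{\alpha+1-p/q}dt<+\infty$. This gives the first inequality, and the second holds by definition. For domains, take infima.
\end{proof}

\begin{lemma}
\label{lem:lift}
Let $D$ be hyperbolic, let $f_D$ have growth $\beta$, and let $K\subset D$ be compact. Then all $f\in\Hol(\D,D)$ with $f(0)\in K$ have growth $\beta$, with a common constant.
\end{lemma}
\begin{proof}
The open sets $f_D(\{\abs z<t\})$ increase to $D$, so one of them contains $K$. For this $t<1$ we can write $f=f_D\circ\omega$ with $\abs{\omega(0)}<t$. The Schwarz--Pick lemma gives $\abs{\omega(z)}\leq(\abs z+t)/(1+t\abs z)$. Hence $1-\abs{\omega(z)}\geq(1-t)(1-\abs z)/2$, and the claim follows.
\end{proof}

\subsection{Bloch domains}
\label{subsec:bloch}
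By Bloch's theorem, the image of a holomorphic function $f$ on $\D$ contains a disk of radius $c(1-\abs z)\abs{f'(z)}$ for each $z\in\D$, where $c$ is absolute; see \cite{ACP}. Suppose that $D$ does not contain arbitrarily large disks. Then each $f\in\Hol(\D,D)$ satisfies $\abs{f'(z)}\leq C/(1-\abs z)$, and so $\abs{f(z)}\leq C\log(2/(1-\abs z))$. Thus $f$ lies in every $A^p_\alpha$, and $\b(D)=\b_\alpha(D)=+\infty$.

\section{Proof of Theorem \ref{thm:formula}}
\label{sec:formula}
Let $D$ be as in the theorem, and write $f=f_D$. We start with Cartan's identity for $f/r$.

\begin{lemma}
\label{lem:cartan}
For every $r>0$,
$$\psi_D(r)=\sup_{0<t<1}\int_0^{2\pi}\log^+\frac{|f(te^{i\theta})|}{r}\,d\theta.$$
\end{lemma}
\begin{proof}
For $w\neq0$ and $0<t<1$, Jensen's formula for $1-f/w$ gives
$$N_t(w):=\sum_{f(z)=w}\log^+\frac t{\abs z}=\frac1{2\pi}\int_0^{2\pi}\log\abs{1-\frac{f(te^{i\theta})}w}d\theta.$$
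Integrate over $w=re^{i\tau}$. The integrand on the right is bounded above, so Fubini's theorem and \eqref{eq:mean} yield
$$\int_0^{2\pi}N_t(re^{i\tau})\,d\tau=\int_0^{2\pi}\log^+\frac{|f(te^{i\theta})|}r\,d\theta.$$
By \eqref{eq:myrberg}, $N_t(w)$ increases to $g_D(w,0)$ as $t\to1$. Monotone convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We know that $\h(D)=\h(f)$. Call the lower limit $L$. Since $\psi_D$ is bounded on $[1,+\infty)$, we have $L\geq0$.

If $f\in H^p$, then Lemma \ref{lem:cartan} and the inequality $\log^+x\leq x^p/p$ give $\psi_D(r)\leq Cr^{-p}$. Hence $L\geq\h(f)$.

Conversely, let $0<p<q<L$, and choose an integer $m$ such that $\psi_D(e^n)\leq e^{-qn}$ for all $n\geq m$. For $x\geq0$,
$$x^p\leq e^{(m+1)p}+\sum_{n\geq m}e^{(n+2)p}\log^+\frac x{e^n}.$$
Indeed, if $e^{n+1}\leq x<e^{n+2}$ with $n\geq m$, then the $n$-th term alone exceeds $x^p$. Put $x=|f(te^{i\theta})|$ and integrate. By Lemma \ref{lem:cartan},
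$$\int_0^{2\pi}|f(te^{i\theta})|^p\,d\theta\leq2\pi e^{(m+1)p}+e^{2p}\sum_{n\geq m}e^{(p-q)n},\qquad 0<t<1.$$
So $f\in H^p$, and $\h(f)\geq L$.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}
\label{sec:examples}
Fix $p\geq0$ and an integer $N\geq\max\{2,p\}$. For $k\geq N$, let $m_k$ be the constant multiple of $k^{-p-1}(\log k)^{-3}$ for which $\sum m_k=1$. All sums in this section run over $k\geq N$. Note that $\sum m_kk^p\log k<+\infty$. Define
$$v(w)=\sum_k\frac{m_k}k\log\abs{1-(k/w)^k},\qquad v(0)=+\infty,\qquad D=\{w\in\C:v(w)>0\},$$
and let $Z=\{ke^{2\pi ij/k}:k\geq N,\ 0\leq j<k\}$.

\begin{lemma}
\label{lem:domain}
The set $D$ is a regular Greenian domain that contains $0$ and omits $Z$. Its extended Green function is $g_D(\cdot,0)=\max\{v,0\}$.
\end{lemma}
\begin{proof}
Factoring $(k/w)^k$ out of each term, we get
\begin{equation}
\label{eq:expansion}
v(w)=-\log\abs w+\sum_km_k\log k+\sum_k\frac{m_k}k\log\abs{1-(w/k)^k}.
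\end{equation}
On a disk $\abs w\leq M$, the terms of the last series with $k\geq2M$ are harmonic and have modulus at most $m_k$. Therefore $v(w)+\log\abs w$ is harmonic in $\C\setminus Z$ and tends to $-\infty$ at each point of $Z$. In particular, $v\colon\C\to[-\infty,+\infty]$ is continuous. So $D$ is open, contains $0$, and omits a neighbourhood of $Z$.

For $x\geq0$ and $0<s\leq k$ we have $(1+x^k)^{1/k}\leq(1+x^s)^{1/s}$. Hence
\begin{equation}
\label{eq:upper}
v(w)\leq\frac1s\sum_km_k\log\bigl(1+(k/\abs w)^s\bigr),\qquad 0<s\leq N.
\end{equation}
For $s=1$, the right side is finite, decreases in $\abs w$, and tends to $0$ as $w\to\infty$ by dominated convergence. Together with continuity, this shows that $v|_D$ is bounded outside each neighbourhood of $0$ and tends to $0$ at every boundary point of $D$ in $\C_\infty$.

On a component of $D$ not containing $0$, the function $v$ would be positive and harmonic with zero boundary limits. The maximum principle forbids this, so $D$ is connected. It is Greenian because its complement contains a disk. By Subsection \ref{subsec:green}, $v|_D$ is its Green function with pole at $0$, and every boundary point is regular.
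\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By Lemma \ref{lem:domain} and \eqref{eq:mean},
$$\psi_D(r)\geq\int_0^{2\pi}v(re^{i\theta})\,d\theta=2\pi\sum_km_k\log^+\frac kr.$$
Termwise integration is allowed because, as seen from \eqref{eq:expansion}, a tail of the series for $v$ converges uniformly on the circle. For $r\geq N$, keep only the terms with $2r\leq k\leq4r$. There are at least $r$ of them, so
$$\psi_D(r)\geq c\,r^{-p}(\log r)^{-3}.$$
If $p>0$, then \eqref{eq:upper} with $s=p$ gives $v(w)\leq p^{-1}\abs w^{-p}\sum m_kk^p$, and so
$$\psi_D(r)\leq Cr^{-p}.$$
Theorem \ref{thm:formula} now shows that $\h(D)=p$. (For $p=0$ the first estimate suffices.)

Finally, every point of $\C$ is within distance $N+\pi$ of $Z$. So $D$ does not contain arbitrarily large disks, and $\b(D)=\b_\alpha(D)=+\infty$ by Subsection \ref{subsec:bloch}.
\end{proof}

\section{Properties of domains in the class $\mathcal D$}
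\label{sec:class}
In this section $D\in\mathcal D$ and $\Omega\neq\C$, so $D$ is hyperbolic. Let $\varphi$ be a conformal map of $\D$ onto $\Omega$. Fix $R$ so large that $F\subset\{\abs w<R\}$ and that the level sets
$$\Gamma_1=\{z\in\D:\abs{\varphi(z)}=R\},\qquad\Gamma_2=\{z\in\D:\abs{\varphi(z)}=2R\}$$
are non-empty and connected. The first property is proved by the length--area argument of Wolff's lemma; compare \cite[Section 2.2]{Pommerenke}.

\begin{lemma}
\label{lem:gap}
There is $\delta\in(0,1)$ such that $\abs{z-\zeta}\geq\delta$ whenever $\abs{\varphi(z)}\geq2R$ and $\abs{\varphi(\zeta)}\leq R$.
\end{lemma}
\begin{proof}
The segment $[\zeta,z]$ meets $\Gamma_1$ and $\Gamma_2$, so it is enough to bound the distance between these sets from below. As $\Omega$ is open, neither is a single point. Choose $d>0$ such that both have diameter greater than $2d$.

Let $z_1\in\Gamma_1$ and $z_2\in\Gamma_2$ satisfy $\varepsilon:=\abs{z_1-z_2}<d$. Each $\Gamma_j$ is connected and has points at distance at most $\varepsilon$, and at distance more than $d$, from $z_1$. So for $\varepsilon<s<d$, both meet the connected set $\gamma_s=\D\cap\{\abs{z-z_1}=s\}$. Hence $\gamma_s$ has a subarc that joins $\Gamma_1$ to $\Gamma_2$ within $G=\{\abs\varphi\leq2R\}$. The image of this subarc has length at least $R$, and the Cauchy--Schwarz inequality gives
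$$R^2\leq2\pi s\int_{\gamma_s\cap G}\abs{\varphi'(z)}^2\abs{dz}.$$
Divide by $s$ and integrate over $(\varepsilon,d)$. Since $\varphi$ is injective,
$$R^2\log\frac d\varepsilon\leq2\pi\int_G\abs{\varphi'}^2dA\leq8\pi^2R^2.$$
Thus we may take $\delta=de^{-8\pi^2}$.
\end{proof}

\begin{proposition}
\label{prop:transfer}
If $f_D$ has growth $\beta$, then so does $\varphi$, and $\h(\Omega)\geq1/\beta$.
\end{proposition}
\begin{proof}
Let $\eta=\delta/2$. To bound $\varphi(z)$ we may assume that $\abs z>1-\eta$ and $\abs{\varphi(z)}\geq2R$, because $\varphi$ is bounded on the remaining part of $\D$. Put $\xi=z/\abs z$. The open disk $\Delta$ of center $(1-\eta)\xi$ and radius $\eta$ lies in $\D$, contains $z$, and has diameter $\delta$. By Lemma \ref{lem:gap}, $\abs\varphi>R$ on $\Delta$. So $\varphi(\Delta)\subset\Omega\setminus F=D$, and
$$f(u)=\varphi\bigl((1-\eta+\eta u)\xi\bigr),\qquad u\in\D,$$
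belongs to $\Hol(\D,D)$. Moreover, $f(0)$ lies in
$$K=\{\varphi(\zeta):\abs\zeta=1-\eta,\ \abs{\varphi(\zeta)}\geq R\},$$
a compact subset of $D$ that does not depend on $z$. We have $\varphi(z)=f(u)$ for the number $u\in(0,1)$ given by $1-u=(1-\abs z)/\eta$. By Lemma \ref{lem:lift},
$$\abs{\varphi(z)}\leq C(1-u)^{-\beta}=C\eta^\beta(1-\abs z)^{-\beta},$$
with $C$ independent of $z$. This is the first assertion.

Neither the growth of $\varphi$ nor $\h(\Omega)$ is affected by a translation, so for the second assertion we may suppose that $\varphi(0)=0$. If $w=\varphi(z)$ is large, then $\abs z\geq1/2$ and
$$g_\Omega(w,0)=\log\frac1{\abs z}\leq2(1-\abs z)\leq C\abs w^{-1/\beta}.$$
Hence $\psi_\Omega(r)\leq Cr^{-1/\beta}$ for large $r$, and Theorem \ref{thm:formula} gives $\h(\Omega)\geq1/\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}
\label{sec:proof-class}
\begin{proof}[Proof of Theorem \ref{thm:class}]
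We first show that
\begin{equation}
\label{eq:key}
\b(D)\leq\h(\Omega),\qquad\text{and}\qquad\b(f_D)\leq\h(\Omega)\ \text{ if $D$ is hyperbolic.}
\end{equation}
Suppose that $\Omega\neq\C$. If $f_D\in A^p_\gamma$ for some $p>0$ and $\gamma>-1$, then $f_D$ has growth $(\gamma+2)/p$, so $\h(\Omega)\geq p/(\gamma+2)$ by Proposition \ref{prop:transfer}. Thus $\b(D)\leq\b(f_D)\leq\h(\Omega)$.

Suppose that $\Omega=\C$. For large $R$, the function $R\exp\frac{1+z}{1-z}$ maps $\D$ into $D$, and it does not have growth $\beta$ for any $\beta$. If $D$ is hyperbolic, the same is true of $f_D$, by Lemma \ref{lem:lift}. By Subsection \ref{subsec:growth}, these functions lie in no weighted Bergman space. So the left sides in \eqref{eq:key} vanish, and \eqref{eq:key} is proved.

Since $D\subset\Omega$, we have $\h(\Omega)\leq\h(D)$ and $\b(\Omega)\leq\b(D)$. Lemma \ref{lem:chain} and \eqref{eq:key} now give
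\begin{gather*}
\h(\Omega)\leq\h(D)\leq\frac{\b_\alpha(D)}{\alpha+2}\leq\b(D)\leq\h(\Omega),\\
\h(\Omega)\leq\frac{\b_\alpha(\Omega)}{\alpha+2}\leq\b(\Omega)\leq\b(D)\leq\h(\Omega),
\end{gather*}
and, when $D$ is hyperbolic,
$$\h(\Omega)\leq\h(D)\leq\h(f_D)\leq\frac{\b_\alpha(f_D)}{\alpha+2}\leq\b(f_D)\leq\h(\Omega).$$
Equality therefore holds throughout.
\end{proof}

\begin{remark}
The condition on circles in Definition \ref{def:class} entered only through Lemma \ref{lem:gap}. The proof of that lemma applies to any component of $\Gamma_1$ paired with any component of $\Gamma_2$. So the condition can be weakened: it suffices that, for one $R$ with $F\subset\{\abs w<R\}$, the domain $\Omega$ meets each of the circles $\abs w=R$ and $\abs w=2R$ in finitely many components.
\end{remark}

\end{document}
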